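\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\He}{\mathscr H}
\newcommand{\Sc}{\mathscr S}
\newcommand{\A}{\mathscr A}
\newcommand{\X}{\mathscr X}
\newcommand{\FS}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bc}{\mathbf c}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\para}{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Finite type for Ariki--Koike algebras]{An elementary proof of the finite type criterion for Ariki--Koike algebras and cyclotomic $q$-Schur algebras}
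\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wada's criterion for Ariki--Koike algebras and cyclotomic $q$-Schur algebras to have finite representation type. The proof includes the level two case and works in every characteristic. The criterion as originally stated has exceptions when $n\le 2$ and three parameters coincide, and we determine all of them.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A finite dimensional algebra over an algebraically closed field $F$ has \emph{finite type} if its indecomposable modules fall into finitely many isomorphism classes, and \emph{infinite type} otherwise. We study this property for the Ariki--Koike algebra $\He_{n,r}(q,Q_1,\dots,Q_r)$ and its cyclotomic $q$-Schur algebra $\Sc_{n,r}$, where $q\ne1$ and the $Q_k$ are powers of $q$.

The case $r=1$ was settled by Uno \cite{Uno} and Erdmann--Nakano \cite{EN}. Ariki and Mathas \cite{AM} treated $\He_{n,2}$, using canonical bases and the Jantzen sum formula. For $r\ge2$, Wada \cite[Theorem 3.13]{W} gave the criterion $n<N$ for both algebras, where $N$ is an explicit function of the parameters (see \ref{def N}). His proof builds on \cite{AM}, the sum formula, and the classifications of blocks and of simple modules. Li--Qi \cite{LQ} and Ariki--Song--Wang \cite{ASW} later obtained finer results, block by block. They use, respectively, Brauer tree algebras in characteristic different from $2$, and quiver Hecke algebras and derived equivalences. Both take level two as known.

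We prove Wada's criterion (Theorem \ref{main}) without any of these tools and without assuming the case $r=2$. About $\He_{n,r}$ and $\Sc_{n,r}$ we use only their standard bases, the eigenvalues of the Jucys--Murphy elements, and the trace form, as recalled in \S2.

The original statement needs one correction. If three parameters coincide then $N=1$, yet $\He_{1,r}$ is a quotient of $F[x]$ and has finite type. Theorem \ref{main} establishes the criterion whenever $n\ge3$ or no three parameters coincide. Proposition \ref{exceptions} decides all the remaining cases, and so lists exactly where the criterion fails.

Suppose that $n<N$. We arrange the multipartitions of a given content in a list, so that any two neighbours share a residue sequence that occurs for no other multipartition (Lemma \ref{pairs}). Counting the dimensions of these weight spaces bounds the Cartan matrix of $\Sc_{n,r}$, and this upper bound already forces finite type (Lemma \ref{finite lemma}).

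Suppose that $n\ge N$. In an algebra of finite type, the ideals of the local algebra attached to a primitive idempotent form a chain. Hence Specht modules with incomparable labels cannot share a composition factor (Lemma \ref{incomparable}). We exhibit such a pair in each minimal case, apart from two cases which are checked directly from the relations (Proposition \ref{infinite}).

Several ideas come from earlier work. Incomparable labels appear in \cite[Lemma 1.8]{W} and are the main tool of \cite{LQ}. Lemma \ref{incomparable} is a local form of the criterion in \cite[\S2]{LQ}, proved without Brauer trees. The use of local algebras, and the reduction of $n$ by a bimodule summand, follow \cite{AM}. The reduction to two components is the idea of \cite[Lemma 3.18]{W}, and Lemma \ref{finite lemma} is a variant of \cite[Proposition 1.7]{W}. The blocks occurring for $n<N$ have weight at most one, and Fayers \cite{Fay} found their decomposition numbers for $\He_{n,r}$. The exchanges in Lemma \ref{pairs} are of the kind introduced by Scopes \cite{Sco}, and Lemma \ref{unique} is a shuffle argument as in \cite{GV}. No result mentioned in this paragraph is assumed below.

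\section{Criteria for finite and infinite type}

Algebras and modules are finite dimensional over $F$, and modules are right modules.

\para\label{standard}
\textit{Standard facts.} We use the following (see \cite{ARS}).
\begin{itemize}
\item[(R1)] If $\A$ has finite type, then so do its quotients and the algebras $\ep\A\ep$, for $\ep$ an idempotent.
\item[(R2)] A local algebra of finite type is isomorphic to some $F[x]/(x^m)$, since any other local algebra maps onto $F[x,y]/(x,y)^2$. Thus, if $\A$ has finite type and $\ep$ is primitive, the ideals of $\ep\A\ep$ are totally ordered by inclusion.
\item[(R3)] (Gabriel) An algebra with radical square zero has finite type if and only if its separated quiver is a disjoint union of Dynkin diagrams. The separated quiver has two vertices $j,j'$ for each vertex $j$ of the quiver of the algebra, and an arrow $j\to k'$ for each arrow $j\to k$.
\end{itemize}

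\para\label{cellular}
\textit{Cellular algebras.} We recall some facts from \cite{GL}. Let $\A$ be cellular, with cell modules $W^\la$. The basis elements with labels $\ge\la$, and those with labels $>\la$, span ideals $\A^{\ge\la}$ and $\A^{>\la}$. As bimodules,
\[
\A^{\ge\la}/\A^{>\la}\cong (W^\la)^*\otimes_F W^\la ,
\]
where $V^*$ denotes $V$ made into a left module by the anti-involution of $\A$. The simple modules are the non-zero quotients $L^\la=W^\la/\rad W^\la$ by the radicals of the cell forms, and $(L^\la)^*\cong\Hom_F(L^\la,F)$. If $L^\mu\neq0$, then $d_{\la\mu}=[W^\la:L^\mu]$ vanishes unless $\la\ge\mu$, and $d_{\mu\mu}=1$. The Cartan numbers are $c_{\mu\nu}=\sum_\la d_{\la\mu}d_{\la\nu}$.

\begin{lem}\label{incomparable}
Let $\A$ be cellular. If $\la$ and $\mu$ are incomparable and $W^\la$, $W^\mu$ have a common composition factor, then $\A$ has infinite type.
\end{lem}

\begin{proof}
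Let $L$ be the common factor and $\ep$ a primitive idempotent with $L\ep\ne0$. Then also $\ep L^*\ne0$, so $\ep(W^\la)^*\otimes W^\la\ep\ne0$. This says that $\ep\A^{\ge\la}\ep\not\subseteq\A^{>\la}$. Since $\la\not\ge\mu$, we have $\A^{\ge\la}\cap\A^{\ge\mu}\subseteq\A^{>\la}$. Hence $\ep\A^{\ge\la}\ep\not\subseteq\ep\A^{\ge\mu}\ep$. By symmetry the opposite inclusion fails too, and (R2) applies.
\end{proof}

\begin{lem}\label{finite lemma}
Let $\A$ have simple modules $L_1,\dots,L_m$ with projective covers $P_1,\dots,P_m$, and put $c_{jk}=[P_j:L_k]$. Assume that
\begin{enumerate}
\item $c_{jk}=0$ for $|j-k|>1$, and $c_{jk}\le1$ for $|j-k|=1$;
\item for each $j$, either $c_{jj}=1$, or $c_{jj}=2$ and $P_j$ is the injective hull of $L_j$.
\end{enumerate}
Then $\A$ has finite type.
\end{lem}

\begin{proof}
We may take $\A$ basic, with $P_j=\ep_j\A$. Let $K$ be the ideal generated by the socles of those $P_j$ with $c_{jj}=2$. Suppose that $V$ is indecomposable and $VK\ne0$. Then $v\soc P_j\ne0$ for one such $j$ and some $v\in V$. The map $P_j\to V$, $a\mapsto va$, is injective because $\soc P_j$ is simple. It therefore splits, and $V\cong P_j$. So it suffices to treat $\A/K$.

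Let $J$ be the radical of $\A/K$. The space $\ep_jJ\ep_k$ is zero unless $|j-k|=1$, and then it has dimension at most $1$. Since $|j-k|=|k-l|=1$ implies $|j-l|\ne1$, we get $J^2=0$. The separated quiver is contained in the two disjoint lines $1,2',3,4',\dots$ and $1',2,3',4,\dots$. Now apply (R3).
\end{proof}

\section{Ariki--Koike algebras and their Schur algebras}

Fix $q\in F\setminus\{0,1\}$ of multiplicative order $e\in\{2,3,\dots,\infty\}$. Put $I=\ZZ/e\ZZ$, with $I=\ZZ$ if $e=\infty$. Throughout, $Q_k=q^{f_k}$ with $f_k\in I$.

\para\label{comb}
\textit{Multipartitions.} We write an $r$-partition of $n$ as $\la=(\la^{(1)}|\cdots|\la^{(r)})$, with $-$ for an empty component. The dominance order $\la\trianglerighteq\mu$ means that, for all $k$ and $i$,
\[
\sum_{l<k}|\la^{(l)}|+\sum_{h\le i}\la^{(k)}_h\ \ge\ \sum_{l<k}|\mu^{(l)}|+\sum_{h\le i}\mu^{(k)}_h .
\]
The node in row $i$ and column $j$ of $\la^{(k)}$ has \emph{residue} $j-i+f_k\in I$. The \emph{residue sequence} of a standard tableau lists the residues of the nodes containing $1,\dots,n$. The \emph{content} of $\la$ is the multiset of the residues of its nodes, and the content of a sequence $\bi\in I^n$ is the multiset of its entries. We write $\Sigma(\bi)$ for the formal sum of the shapes of all standard tableaux with residue sequence $\bi$.

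\para\label{AK}
\textit{Ariki--Koike algebras.} The algebra $\He_n=\He_{n,r}(q,Q_1,\dots,Q_r)$ has generators $T_0,\dots,T_{n-1}$ and relations
\begin{gather*}
\textstyle\prod_{k=1}^r(T_0-Q_k)=0,\qquad (T_0T_1)^2=(T_1T_0)^2,\qquad T_iT_j=T_jT_i\quad(|i-j|>1),\\
(T_i-q)(T_i+1)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\ge1).
\end{gather*}
We set $\He_0=F$. The Jucys--Murphy elements $X_1=T_0$, $X_{k+1}=q^{-1}T_kX_kT_k$ generate a commutative subalgebra $\X$. We need three facts, for which \cite{Mat} is a general reference.
\begin{itemize}
\item[(H1)] \cite{AK} The elements $X_1^{a_1}\cdots X_n^{a_n}T_w$, with $0\le a_k<r$ and $w\in\FS_n$, form a basis. Symmetric polynomials in $X_1,\dots,X_n$ are central, and $X_k$ commutes with $\He_{k-1}$. For $i\ge1$ we have $T_iX_k-X_{s_i(k)}T_i\in\X$, where $s_i=(i,i+1)$.
\item[(H2)] \cite{BM,MM} The coefficient of $1$ in this basis is a non-degenerate trace form $\tau$.
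\item[(H3)] \cite{DJM,JM} $\He_n$ is cellular for the dominance order. Its cell module $S^\la$ has a basis indexed by the standard $\la$-tableaux, on which the $X_k$ act triangularly. At a tableau with residue sequence $\bi$, the diagonal entry of $X_k$ is $q^{i_k}$.
\end{itemize}
Let $\ep_\bi\in\X$ be the idempotent (possibly zero) that projects onto the joint generalized eigenspace of $X_1,\dots,X_n$ for $q^{i_1},\dots,q^{i_n}$. We call $\bi$ a \emph{weight} of $V$ if $V\ep_\bi\ne0$. By (H3),
\begin{equation}\label{character}
\Sigma(\bi)=\sum_\la(\dim S^\la\ep_\bi)\,\la .
\end{equation}
A simple module is a quotient of some $S^\la$, so all its weights have the same content. We call this the content of the module.

\para\label{Schur}
\textit{Cyclotomic $q$-Schur algebras.} Let $M=\bigoplus_\mu M^\mu$ be the sum of the permutation modules of \cite{DJM}. As in \cite{W}, $\mu$ runs over the $r$-compositions of $n$ whose $k$th component has at most $m_k$ parts, for fixed $m_k\ge n$. Put $\Sc_n=\Sc_{n,r}=\End_{\He_n}(M)$. We need one further fact (see \cite{DJM,Mat}).
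\begin{itemize}
\item[(S)] $\Sc_n$ is cellular for the dominance order on $r$-partitions of $n$, with cell modules $W^\la$, and every $L^\la$ is non-zero. One summand $M^\mu$ equals $\He_n$. The projection $\vf$ onto it satisfies $\vf\Sc_n\vf=\He_n$ and $W^\la\vf\cong S^\la$.
\end{itemize}
The elementary symmetric polynomials in the $X_k$ act on $M$ as central elements of $\Sc_n$. Each has a single eigenvalue on the indecomposable module $W^\la$. These eigenvalues can be read off from $S^\la$, and they determine the content of $\la$. Therefore
\[
\He_n=\prod_\beta\He_\beta,\qquad \Sc_n=\prod_\beta\Sc_\beta ,
\]
where $\beta$ runs over the contents, and $S^\la$, $W^\la$, $L^\la$ belong to the factors indexed by the content of $\la$. We do not need to know that these factors are indecomposable.

\begin{lem}\label{reduction}\
\begin{enumerate}
\item If $\Sc_n$ has finite type, then so does $\He_n$.
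\item If $\He_n$ has finite type, then so does $\He_{n',r'}(q,cQ_{k_1},\dots,cQ_{k_{r'}})$ for any $n'\le n$, any distinct $k_1,\dots,k_{r'}$, and any power $c$ of $q$.
\item If $L^\la\vf\ne0$, then the projective cover of $L^\la$ is also its injective hull.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (R1) and (S).

(ii) By the presentation, permuting or rescaling the parameters gives an isomorphic algebra, and omitting some of them gives a quotient. It remains to lower $n$. The form $\tau$ restricts to the corresponding non-degenerate form of $\He_{n'}$, so $\He_n=\He_{n'}\oplus\He_{n'}^\perp$ as $\He_{n'}$-bimodules. Every $\He_{n'}$-module $V$ is thus a summand of the restriction of $V\otimes_{\He_{n'}}\He_n$. By Krull--Schmidt, each indecomposable $\He_{n'}$-module is a summand of the restriction of one of the finitely many indecomposable $\He_n$-modules.

(iii) Choose a primitive idempotent $\ep\in\vf\Sc_n\vf$ with $L^\la\ep\ne0$, so that $\ep\Sc_n$ is the projective cover. By (H2), composition with $\tau$ is an isomorphism of $(\He_n,\Sc_n)$-bimodules
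\[
\vf\Sc_n=\Hom_{\He_n}(M,\He_n)\longrightarrow\Hom_F(M,F)=\Hom_F(\Sc_n\vf,F).
\]
Hence $\ep\Sc_n\cong\Hom_F(\Sc_n\ep,F)$, which is the injective hull of $L^\la$.
\end{proof}

The next lemma will supply common composition factors.

\begin{lem}\label{unique}
Let $\gamma$ be a multiset of $m\le n$ residues such that $\He_m$ has at most one simple module of content $\gamma$. Let $\bj=(j_{m+1},\dots,j_n)$ consist of distinct residues that do not occur in $\gamma$. Then at most one simple $\He_n$-module has a weight $(\bi,\bj)$ with $\bi$ of content $\gamma$.

The assumption on $\gamma$ holds if only one $r$-partition has content $\gamma$ (in particular if $m=0$), and it holds if $\gamma=\{0,0\}$.
\end{lem}

\begin{proof}
Let $\He'$ be the subalgebra generated by $\He_m$ and $\X$. For an $\X$-module $V$, let $V'$ be the sum of its weight spaces of the stated form. The elements $X_{m+1},\dots,X_n$ and the symmetric polynomials in $X_1,\dots,X_m$ are central in $\He'$. So if $V$ is an $\He_n$-module, then $V'$ is an $\He'$-submodule. On a simple submodule $U$ of $V'$, each $X_p$ with $p>m$ acts as the scalar $q^{j_p}$. Thus $U$ is a simple $\He_m$-module of content $\gamma$, and its isomorphism class over $\He'$ does not depend on $V$.

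Suppose that $D_1\not\cong D_2$ are simple, with $D_1'$ and $D_2'$ non-zero. Embed $U$ diagonally in $V=D_1\oplus D_2$. Then $U$ generates $V$, so $V=\sum_wUT_w$. Put $V_l=\sum_{\ell(w)\le l}UT_w$, so that $V_0=U$. By (H1), each $V_l$ is $\X$-stable, and
\[
uT_wX_k\equiv uX_{w(k)}T_w \pmod{V_{l-1}}\qquad(u\in U,\ \ell(w)=l\ge1).
\]
Moreover $UT_w\subseteq U$ for $w\in\FS_m$. So every weight of $V/U$ has the form $(h_{w(1)},\dots,h_{w(n)})$, where $(h_1,\dots,h_n)$ is a weight of $U$ and $w\notin\FS_m$. Such a $w$ moves some $p>m$, and $j_p$ occurs only once among the $h_k$. Hence this weight does not end in $\bj$. It follows that $V'=U$, whereas $V'=D_1'\oplus D_2'$ contains $U\oplus U$. This is a contradiction.

If only one $r$-partition has content $\gamma$, the assumption holds by \ref{cellular}. Finally let $\gamma=\{0,0\}$. On a one-dimensional $\He_2$-module we have $X_2=q^{\pm1}X_1$, so simple modules of content $\gamma$ have dimension at least $2$. If there were two non-isomorphic ones, their direct sum would be generated by a vector $v$ with non-zero components and $vX_1=vX_2=v$. But $v\He_2=Fv+FvT_1$ has dimension at most $2$.
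\end{proof}

\section{The representation type of $\He_{n,r}$ and $\Sc_{n,r}$}

\para\label{def N}
Let $r\ge2$. Represent $f_1,\dots,f_r$, in some order, by integers $0\le f_1'\le\dots\le f_r'<e$; if $e=\infty$, first add a common integer to them. The \emph{gaps} are
\[
g_k=f'_{k+1}-f'_k\quad(k<r),\qquad g_r=e+f_1'-f_r',
\]
with subscripts read modulo $r$. Put
\begin{gather*}
f^{+1}=\min_k g_k,\qquad f^{+2}=\min_k\,(g_k+g_{k+1}),\qquad g=\min_{k\ne l}\,(g_k+g_l),\\
N=\min\{e,\ 2f^{+1}+4,\ f^{+2}+1,\ g+2\}.
\end{gather*}
The gaps add up to $e$. For $r=2$ we have $f^{+2}=g=e$, and for $r\ge3$ we have $f^{+2}<e$. Hence
\[
N=\begin{cases}\min\{e,\ 2f^{+1}+4\}&\text{if } r=2,\\
\min\{2f^{+1}+4,\ f^{+2}+1,\ g+2\}&\text{if } r\ge3,\end{cases}
\]
which is the bound of \cite[Theorem 3.13]{W}.

\begin{thm}\label{main}
Let $r\ge2$ and $n\ge1$. Assume that $n\ge3$, or that no three of the $Q_k$ coincide. Then the following are equivalent.
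\begin{enumerate}
\item $\Sc_{n,r}(q,Q_1,\dots,Q_r)$ has finite type.
\item $\He_{n,r}(q,Q_1,\dots,Q_r)$ has finite type.
\item $n<N$.
\end{enumerate}
\end{thm}

\para
We begin with finiteness. The following lemma concerns pairs of partitions $(\rho|\sigma)$ with residues in $\ZZ$. The node $(i,j)$ has residue $j-i$ in $\rho$ and $j-i+d$ in $\sigma$, for a fixed $d\ge0$.

\begin{lem}\label{pairs}
The pairs with a given content of size less than $2d+4$ can be listed as $\pi_1,\dots,\pi_m$ so that
\begin{enumerate}
\item the size of the first partition strictly increases along the list;
\item for each $j<m$, some $\Sigma(\bc)$ is a positive multiple of $\pi_j+\pi_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Encode $(\rho|\sigma)$ by the sets
\[
A=\{\rho_i-i\mid i\ge1\},\qquad B=\{\sigma_i-i+d\mid i\ge1\},
\]
and let $w:\ZZ\to\{0,1,2\}$ be the sum of their indicator functions. Adding a node of residue $c$ replaces $c-1$ by $c$ in one of the two sets. It lowers $w(c-1)$ by one and raises $w(c)$ by one, so $w$ and the content determine each other.

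Put $Z=w^{-1}(1)$ and $k=|A\setminus B|$. Then $|B\setminus A|=k+d$, so $|Z|=2k+d$. The pairs of the given content correspond bijectively to the $k$-element subsets $A\setminus B$ of $Z$. Now $|\rho|$ is the number of pairs of integers $y<x$ with $y\notin A$ and $x\in A$. Choosing the $k$ largest elements of $Z$ gives a pair with $|\rho|\ge k(k+d)$. Hence $k(k+d)<2d+4$, and $k\le1$.

If $k=0$ there is only one pair. If $k=1$, write $Z=\{z_1<\dots<z_m\}$, and let $\pi_j$ be the pair with $A\setminus B=\{z_j\}$. Then (i) holds. We prove (ii) by induction on the size of the content. Let $\mathsf f_c$ be the linear operator that adds a node of residue $c$ in all possible ways, so that $\Sigma(\bc,c)=\mathsf f_c\Sigma(\bc)$.

Suppose that $h=w(c)-w(c-1)>0$ for some $c$. Apply the transposition $(c-1,c)$ to both sets of each $\pi_j$, and call the result $\pi'_j$. This removes $h$ nodes of residue $c$. It preserves the order of $Z$, because $c-1$ and $c$ are not both in $Z$. So $\pi'_1,\dots,\pi'_m$ is the list for a smaller content with $k=1$. The pair $(w(c-1),w(c))$ is $(0,1)$, $(1,2)$ or $(0,2)$, and in each case $\mathsf f_c^{\,h}\pi_j'=h\pi_j$. Thus (ii) follows by induction.

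Otherwise $w$ is weakly decreasing, so $Z$ is an interval. Put $c=z_{j+1}=z_j+1$. Let $\nu$ be obtained from $\pi_j$ by replacing $c$ by $c-1$ in $B$. Then $\nu$ has $k=0$, so it is the only pair of its content. If $\bc$ is the residue sequence of any standard $\nu$-tableau, $\Sigma(\bc)$ is therefore a positive multiple of $\nu$. Both sets of $\nu$ contain $c-1$ and omit $c$, so $\mathsf f_c\nu=\pi_j+\pi_{j+1}$.
\end{proof}

Let $n<e$, and let $\beta$ be the content of an $r$-partition of $n$. The residues occurring in $\beta$ form a proper subset of $I$. We split this subset into maximal runs of consecutive residues, called \emph{arcs}, and identify each arc with an interval of $\ZZ$. Consider the following condition, in which $f_1,\dots,f_r$ are counted with multiplicity.
\begin{itemize}
\item[$(*)$] Each arc contains at most one $f_k$, with at most one exception. An exceptional arc contains exactly two, and their distance $d$ along the arc satisfies $n<2d+4$.
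\end{itemize}

\begin{prop}\label{finite}
If $n<e$ and $\beta$ satisfies $(*)$, then $\Sc_\beta$ has finite type.
\end{prop}

\begin{proof}
Let $\la$ have content $\beta$. If $\la^{(k)}$ is non-empty, then $f_k$ occurs in $\beta$. Since the diagram of $\la^{(k)}$ is connected, all its residues lie in the arc of $f_k$ and may be computed in $\ZZ$. A partition is determined by the numbers of nodes on its diagonals. So $\beta$ determines $\la^{(k)}$ unless $f_k$ lies in the exceptional arc. If there is no exceptional arc, then $\la$ is unique and $\Sc_\beta$ is a matrix algebra.

Otherwise let $f_a$ and $f_b=f_a+d$ lie in the exceptional arc $J$. After a translation of residues, $\la\mapsto(\la^{(a)}|\la^{(b)})$ is a bijection from the $r$-partitions of content $\beta$ onto a list as in Lemma \ref{pairs}. Write them accordingly as $\la_1,\dots,\la_m$. The size of the component numbered $\min(a,b)$ is strictly monotone along the list, and all earlier components are constant. Reversing the list if necessary, we obtain
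\begin{equation}\label{order}
\la_j\trianglerighteq\la_k\ \Longrightarrow\ j\ge k .
\end{equation}

Fix $j<m$. Let $\bi$ be the residue sequence of a standard tableau on the constant components, followed by the sequence for $\la_j,\la_{j+1}$ from Lemma \ref{pairs}(ii). In a tableau of content $\beta$, the nodes with residue in $J$ are exactly those of the components $a$ and $b$. The two parts of $\bi$ are therefore filled in independently, and $\Sigma(\bi)=t(\la_j+\la_{j+1})$ for some $t>0$.

Write $W_k=W^{\la_k}$, $L_k=L^{\la_k}$ and $d_{kl}=[W_k:L_l]$. By \eqref{character} and (S), the space $W_k\ep_\bi$ has dimension $t$ for $k=j,j+1$, and is zero for all other $k$. In particular $L_k\ep_\bi=0$ for $k<j$. By \eqref{order}, the composition factors of $W_j$ are one copy of $L_j$ and some $L_k$ with $k<j$. Hence $\dim L_j\ep_\bi=t$, and so
\[
t\,d_{kj}\le\dim W_k\ep_\bi\qquad\text{for all }k.
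\]
Thus the $j$th column of the decomposition matrix has entries at most $1$, and they vanish outside rows $j$ and $j+1$. By \eqref{order}, the only non-zero entry of the last column is $d_{mm}=1$.

By \ref{cellular}, the Cartan numbers satisfy Lemma \ref{finite lemma}(i), together with $c_{jj}\le2$ and $c_{mm}=1$. For $j<m$ we have just seen that $L_j\vf\ne0$, so Lemma \ref{reduction}(iii) gives the remaining hypothesis of Lemma \ref{finite lemma}.
\end{proof}

We turn to infinite type.

\begin{prop}\label{infinite}
The algebra $\He_{n,r}(q,q^{f_1},\dots,q^{f_r})$ has infinite type in each of the following cases, where $\mathbf f=(f_1,\dots,f_r)$.
\begin{itemize}
\item[(A)] $n=e$ and $r=2$.
\item[(B)] $n=2d+4$ and $\mathbf f=(0,d)$, with $0\le d\le e-3$.
\item[(C)] $n=c+1$ and $\mathbf f=(0,b,c)$, with $0\le b\le c$ and $0<c<e$.
\item[(D)] $n=u+v+2$ and $\mathbf f=(0,u,b,b+v)$, with $0\le u<b\le b+v<e$.
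\item[(E)] $n=3$ and $\mathbf f=(0,0,0)$.
\item[(F)] $n=2$ and $\mathbf f=(0,0,0,0)$.
\end{itemize}
\end{prop}

\begin{proof}
We may permute and rescale the parameters. In (A) we may thus take $\mathbf f=(f,0)$ with $0\le f\le e/2$. We postpone the cases $f=0$ and $(e,f)=(2,1)$; in all others $1\le f\le e-2$. Consider the following table, in which the first row of type (C) has $b<c$ and the second covers $b=c$.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|c|c|c|c|c}
&$\mathbf f$&$\gamma$&$\bj$&$\la$&$\mu$\\\hline
A&$(f,0)$&$\emptyset$&$0,1,\dots,e{-}1$&$(-\,|\,e)$&$(e{-}1{-}f\,|\,f,1)$\\
B&$(0,d)$&$\{0,0,\dots,d,d\}$&$-1,\ d{+}1$&$(d{+}2\,|\,1^{d+2})$&$(d{+}1,1\,|\,2,1^d)$\\
C&$(0,b,c)$&$\emptyset$&$0,1,\dots,c$&$(b\,|\,c{+}1{-}b\,|\,{-})$&$(c\,|\,{-}\,|\,1)$\\
C&$(c,c,0)$&$\emptyset$&$c,\dots,1,0$&$({-}\,|\,1^{c+1}\,|\,{-})$&$(1^c\,|\,{-}\,|\,1)$\\
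D&$(0,u,b,b{+}v)$&$\emptyset$&$0,\dots,u,\,b,\dots,b{+}v$&$(u{+}1\,|\,{-}\,|\,v\,|\,1)$&$(u\,|\,1\,|\,v{+}1\,|\,{-})$\\
E&$(0,0,0)$&$\{0,0\}$&$1$&$(1\,|\,2\,|\,{-})$&$(2\,|\,{-}\,|\,1)$\\
F&$(0,0,0,0)$&$\{0,0\}$&empty&$(1\,|\,{-}\,|\,{-}\,|\,1)$&$({-}\,|\,1\,|\,1\,|\,{-})$
\end{tabular}
\end{center}

In every row, $\gamma$ and $\bj$ satisfy the assumptions of Lemma \ref{unique}. Only the assumption on $\gamma$ in (B) needs comment. There $\gamma$ contains each of $0,\dots,d$ twice and omits $-1$ and $d+1$. So a bipartition of content $\gamma$ lies inside $(d+1\,|\,1^{d+1})$, and equals it by size.

Each of $\la$ and $\mu$ has a standard tableau with residue sequence $(\bi,\bj)$, where $\bi$ has content $\gamma$. To obtain it, fill in the nodes with residues in $\gamma$ first, and then the others in the order given by $\bj$. By \eqref{character} and Lemma \ref{unique}, $S^\la$ and $S^\mu$ have a common composition factor.

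Also $\la$ and $\mu$ are incomparable. In (A) and (B), the quantities $\nu^{(1)}_1$ and $|\nu^{(1)}|+\nu^{(2)}_1$, evaluated at $\nu=\la$ and $\nu=\mu$, give opposite strict inequalities. In the other rows the same holds for $|\nu^{(1)}|$ and $n-|\nu^{(r)}|$. Lemma \ref{incomparable} now gives infinite type. The two postponed cases of (A) remain.

\emph{The case $f=0$.} Let $\He=\He_{e,2}(q,1,1)$. Let $\pi:\He\to\He_{e,1}(q,1)$ be the quotient map, and define $\chi:\He\to F[x]/(x^2)$ by $T_0\mapsto1+x$ and $T_i\mapsto q$ for $i\ge1$. Choose a primitive idempotent $\ep$ with $\chi(\ep)=1$. Then $\ep(T_0-1)\ep$ lies in $\ker\pi$ but not in $\ker\chi$. On the other hand, $y=\sum_{w\in\FS_e}T_w$ satisfies
\[
\chi(y)=\prod_{k=1}^e(1+q+\dots+q^{k-1})=0 .
\]
Since $T_iy=yT_i=qy$ for $i\ge1$, every $h\in\He$ acts on either side of $\pi(y)$ by the constant term of $\chi(h)$. Thus $\pi(\ep y\ep)=\pi(y)\ne0$, and $\ep y\ep$ lies in $\ker\chi$ but not in $\ker\pi$. So $\ep\He\ep$ has two incomparable ideals, and (R2) applies.

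\emph{The case $(e,f)=(2,1)$.} Here $q=-1\ne1$ and the parameters are $\pm1$. Take the quiver with two vertices and one arrow for each of the four ordered pairs of vertices. Let $\A$ be its path algebra modulo the paths of length two. The separated quiver is a $4$-cycle, so $\A$ has infinite type by (R3). Let $s$ be the difference of the two vertex idempotents, and $z$ the sum of the four arrows. Then $s$ and $z$ generate $\A$, and
\[
s^2=1,\qquad z^2=0,\qquad \bigl(s(z-1)\bigr)^2=1-z-szs=\bigl((z-1)s\bigr)^2 .
\]
Hence $T_0\mapsto s$, $T_1\mapsto z-1$ defines a surjection $\He_{2,2}\to\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(iii)$\Rightarrow$(i). Let $n<N$, so that $n<e$, and let $\beta$ be a content. The $f_k$ lying in one arc are consecutive in the cyclic order. An arc containing three of them would give $n\ge f^{+2}+1$. Two arcs containing two each would give $n\ge g+2$. If an arc contains exactly two, their distance $d$ is a gap, so $n<2f^{+1}+4\le2d+4$. Thus $(*)$ holds for every $\beta$, and Proposition \ref{finite} applies.

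(i)$\Rightarrow$(ii). This is Lemma \ref{reduction}(i).

(ii)$\Rightarrow$(iii). Let $n\ge N$. By Lemma \ref{reduction}(ii), it suffices to find a case of Proposition \ref{infinite} of rank at most $n$ after selecting and rescaling parameters. If three parameters coincide, then $n\ge3$ by hypothesis and (E) applies. Assume that no three coincide.

If $N=e$, use (A) with any two parameters. If $N=2f^{+1}+4$, use (B) with $d=f^{+1}$; here $d\le e-3$ because $N\le e$. If $N=f^{+2}+1$, then $r\ge3$ and $0<f^{+2}<e$, and we use (C) with $c=f^{+2}$.

Finally let $N=g_k+g_l+2$ with $k\ne l$. Then $l\not\equiv k\pm1\pmod r$ and $g_{k\pm1}>0$, since otherwise $f^{+2}+1<N$. So the gaps $g_k$ and $g_l$ span disjoint intervals of $I$. The four parameters at their ends give (D), with $\{u,v\}=\{g_k,g_l\}$.
\end{proof}

\para
\textit{The remaining cases.} Let $\Gamma_m=\End_{F[x]}\bigl(\bigoplus_{i=1}^mF[x]/(x^i)\bigr)$ be the Auslander algebra of $F[x]/(x^m)$. It has finite type if and only if $m\le3$ (see \cite{DR,DM}). We use this fact only in the next proposition. There $N=1$, so the cases of finite type are exactly the exceptions to the original criterion. For the corresponding results on individual blocks, compare \cite{LQ,ASW}.

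\begin{prop}\label{exceptions}
Let $\kappa$ be the largest multiplicity of a value among $Q_1,\dots,Q_r$, and suppose that $\kappa\ge3$.
\begin{enumerate}
\item $\He_{1,r}$ has finite type. The algebra $\Sc_{1,r}$ has finite type if and only if $\kappa=3$.
\item Each of $\He_{2,r}$ and $\Sc_{2,r}$ has finite type if and only if all of the following hold: $e\ge3$; $\kappa=3$; only one value $Q$ is repeated; and neither $qQ$ nor $q^{-1}Q$ is a parameter.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $\He_{1,r}=F[x]/\prod_k(x-Q_k)$. By their definition in \cite{DJM}, the modules $M^\mu$ are
\[
\prod_{k>j}(x-Q_k)\,\He_{1,r}\ \cong\ F[x]\Big/\prod_{k\le j}(x-Q_k)\qquad(1\le j\le r).
\]
So $\Sc_{1,r}$ is Morita equivalent to the product of the $\Gamma_m$, where $m$ runs over the multiplicities of the parameters.

(ii) If one of the four conditions fails, we apply Lemma \ref{reduction} and Proposition \ref{infinite}. The relevant cases are, in order, (A), (F), (D) with $u=v=0$, and (C) with $c=1$.

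Conversely, assume that all four hold, and normalize the residues so that $Q$ corresponds to $0$. A content $\beta$ that omits $0$ satisfies $(*)$, so $\Sc_\beta$ has finite type. Now let $\beta=\{0,j\}$. There are exactly three $r$-partitions of this content. If $j=\pm1$, their Specht modules are one-dimensional and isomorphic. Otherwise they are two-dimensional. They are then simple, because a one-dimensional module has weight $(i,i\pm1)$, and they are isomorphic by Lemma \ref{unique}.

In either case $\He_\beta$ has Cartan matrix $(3)$. Its basic algebra is local of dimension $3$, and self-injective by (H2), so it is $F[x]/(x^3)$. Since $\Sc_\beta$ is the endomorphism algebra of an $\He_\beta$-module, it is Morita equivalent to $\ep\Gamma_3\ep$ for some idempotent $\ep$. Hence $\Sc_{2,r}$ has finite type, and so does $\He_{2,r}$.
\end{proof}

\end{document}
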